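# The Knizhnik–Zamolodchikov functor at $t=0$ and Lusztig's asymptotic ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every finite Coxeter group and all non-negative real parameters, we show that the Knizhnik–Zamolodchikov functor has a limit on standard modules as $t\to0$. The limit takes values in modules over the asymptotic Hecke algebra $J$, and it is described by the rational Cherednik algebra at $t=0$. The main point is that certain eigenvectors of the Gaudin operators multiply in the group algebra, up to a central factor, with the structure constants of $J$. We also show that the monodromy of these eigenvectors acts through a finite group of units of $J$.

## Introduction

The Knizhnik–Zamolodchikov (KZ) functor [GGOR] turns modules over a rational Cherednik algebra [EG] into modules over a Hecke algebra by solving a differential equation. At $t=0$ this equation degenerates to a family of commuting matrices, and there is no monodromy left to take. Even so, invariants of the two algebras continue to match. Gordon and Martino [GM] observed this for families. Bonnafé and Rouquier [BR] conjectured it for cells, and Brochier, Gordon and White [BGW] proved their conjecture for symmetric groups. Bellamy and Thiel [BT] proved it for cuspidal families in the infinite series. They suggested that an asymptotic KZ functor at $t=0$ might lie behind these coincidences.

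These comparisons concern partitions of finite sets and the characters attached to them. In this article we construct the limit of the KZ functor, and with it an isomorphism of algebras with distinguished bases. The proofs do not use the classification of Coxeter groups.

### Gaudin eigenvectors

Let $W$ be a finite Coxeter group with Euclidean reflection representation $V$, positive roots $R_+$ and open fundamental chamber $C$. We normalise roots by $\langle\alpha,\alpha\rangle=2$ and fix $W$-invariant parameters $c_\alpha\ge0$. For $\xi\in V$ put
$$X_\xi(v)=\sum_{\alpha\in R_+}c_\alpha\frac{\langle\alpha,\xi\rangle}{\langle\alpha,v\rangle}\,s_\alpha .$$
Let $\Theta(v,u)$ be the diagonal operator $w\mapsto\langle v,wu\rangle w$ on $\mathbb RW$. For $v,u\in C$ and $r\in\mathbb R$, the *Gaudin operators*
$$X_\xi(v)+r\,\Theta(\xi,u),\qquad \xi\in V,$$
are symmetric and commute. Here $X_\xi(v)$ acts by left multiplication. These operators come from the Cherednik algebra at $t=0$, and Bonnafé and Rouquier use their eigenvalues to describe Calogero–Moser cells.

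We follow the eigenvectors instead. At $r=\infty$ they are the elements $w\in W$. Continuing them analytically along the real line to $r=0$ gives an orthonormal basis
$$b_w(v,u),\qquad w\in W,$$
of $\mathbb RW$. The construction involves no choices, not even of signs.

### The asymptotic ring

Let $J$ be the asymptotic algebra of $(W,c)$ over $\mathbb R$, with basis $(t_w)$ and products $t_xt_y=\sum_w\gamma_{x,y}^wt_w$. We use Geck's construction, recalled in §1, which applies to all parameters. When Lusztig's properties P1–P15 hold, for instance at equal parameters, $J$ is Lusztig's ring with real coefficients and $(-1)^{\ell(w)}t_w$ is its usual basis.

For $\lambda\in\operatorname{Irr}W$, let $d_\lambda$ be its dimension and $e_\lambda$ its central idempotent. Let $f_\lambda q^{-2a_\lambda}$ be the leading term of its Schur element at $q=0$.

**Theorem A.** *There is a central element $z\in\mathbb RW$, with $z^2=\sum_\lambda\frac{|W|}{d_\lambda f_\lambda}e_\lambda$, such that*
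$$b_x(v,u)\,b_y(u,u')=z\sum_{w\in W}\gamma_{x,y}^w\,b_w(v,u')$$
*for all $v,u,u'\in C$ and $x,y\in W$. The map*
$$\kappa_v:J\longrightarrow\mathbb RW,\qquad t_w\longmapsto z^{-1}b_w(v,v),$$
*is an isomorphism of algebras with involution. It induces the standard bijection between simple modules.*

### The limit of the KZ functor

Take $t=i/\tau$ with $\tau>0$, and put $q=e^{-\pi\tau}$. The KZ functor sends the standard module $\Delta_t(\lambda)$ to its fibre $\lambda$ at $v\in C$. The Hecke algebra $\mathcal H_q$ acts there through a monodromy homomorphism $\mu_{\tau,v}:\mathcal H_q\to\mathbb CW$. Let $P_\tau(v,u)\in\mathbb CW$ be the parallel transport from $u$ to $v$ inside $C$. Both oscillate as $t\to0$, but the oscillation can be removed by a change of gauge.

**Theorem B.** *There are self-adjoint elements $g_v\in\mathbb RW$, determined by the Gaudin operators, with the following properties as $\tau\to\infty$.*

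(a) *In each irreducible representation $\lambda$,*
$$q^{a_\lambda}\,e^{-i\tau g_v}\,\mu_{\tau,v}(T_w)\,e^{i\tau g_v}\longrightarrow\kappa_v(t_w).$$

(b) *The elements $e^{-i\tau g_v}P_\tau(v,u)e^{i\tau g_u}$ converge to an orthogonal element $P(v,u)\in\mathbb RW$, and $P(v,u)\,b_w(u,u')=b_w(v,u')$ for all $w$ and $u'$.*

(c) *The element $P(v,u)$ is the adiabatic transport of the eigenspaces of $X_{v-u}$ along the segment from $u$ to $v$.*

Thus, over the real chamber, a standard module at $t=0$ becomes a local system of $J$-modules. This is the asymptotic KZ functor.

### Monodromy

The limit is algebraic in $v$, so it can be continued outside the real chamber.

**Theorem C.** *Fix $u\in C$. The vectors $\pm b_w(\cdot,u)$ are the branches of a finite unramified covering of a dense, $W$-stable, Zariski open set $U\subset V_{\mathbb C}$. For $v\in U\cap C$, each element of $\pi_1(U/W,v)$ acts on them by a signed permutation. Under $b_w\leftrightarrow t_w$, this permutation is left multiplication by a unit of $J$.*

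### Scope and earlier work

The functor is constructed on standard modules only. Proposition 2.3 shows that in general it cannot be extended to an exact functor which kills torsion modules. We do not determine the signs of the eigenvalues of $z$. Nor do we prove the conjectures of [GM], [BR] and [BT]; see Remark 5.2 for what follows about cells.

Our method has precedents for quantum groups. Varchenko [Va] obtained crystal bases from asymptotic solutions of the KZ equation. Halacheva, Kamnitzer, Rybnikov and Weekes [HKRW] constructed crystals from Gaudin eigenvectors. Xu related Stokes matrices to braid groups [X1] and their WKB limits to crystals [X2]. The estimate in Lemma 3.2 follows the method of Rösler and de Jeu [RdJ]. In type $A$, Morikawa [Mo] studies the Stokes constants of the radial equation used in §4, and suggests a link with Hecke algebras.

## 1. The asymptotic ring

We recall Geck's construction [Ge1, Ge2], in a form suited to real values of $q$.

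### 1.1. Hecke algebras

For $q>0$, let $\mathcal H_q$ be the real Hecke algebra of $W$, with basis $(T_w)$ and relations $(T_s-q^{c_s})(T_s+q^{-c_s})=0$. It has the anti-involution $T_w^*=T_{w^{-1}}$ and the trace $\operatorname{tr}_q(T_w)=\delta_{w,1}$. The $T_w$ are orthonormal for $\operatorname{tr}_q(hh'^*)$, so $\mathcal H_q$ is semisimple. For $q=1$ this gives the usual structures on $\mathbb RW$. On complexifications, $*$ is extended antilinearly.

The irreducible characters $\chi_{\lambda,q}$ depend continuously on $q$, and
$$\operatorname{tr}_q=\sum_\lambda s_\lambda(q)^{-1}\chi_{\lambda,q},\qquad s_\lambda(q)=f_\lambda q^{-2a_\lambda}(1+o(1))\quad(q\to0),$$
with $f_\lambda>0$. The generic algebra splits over the field $K$ of quotients of finite real linear combinations of real powers of $q$. See [GP] and [BT, §2.1].

### 1.2. Leading coefficients

Order $K$ by the sign of a function near $q=0$. Each simple module over $K$ has a positive definite invariant form, obtained by summing any positive definite form over the $T_w$. Choose an orthogonal basis and normalise it. For small $q$ this gives real $*$-representations $\rho_{\lambda,q}$ such that each entry of $\rho_{\lambda,q}(T_w)$ has constant sign and has its square in $K$.

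The Schur relations read
$$\sum_w\rho_{\lambda,q}(T_w)_{ij}\,\rho_{\lambda',q}(T_w)_{kl}=\delta_{\lambda\lambda'}\delta_{ik}\delta_{jl}\,s_\lambda(q).$$
Hence $q^{a_\lambda}\rho_{\lambda,q}(T_w)$ is bounded, and therefore convergent, as $q\to0$. Put
$$J=\bigoplus_\lambda\operatorname{Mat}_{d_\lambda}(\mathbb R),\qquad \mathsf R_q(h)=\big(q^{a_\lambda}\rho_{\lambda,q}(h)\big)_\lambda,\qquad t_w=\lim_{q\to0}\mathsf R_q(T_w).$$

Let $*$ be transposition on $J$, so that $t_w^*=t_{w^{-1}}$. The limit of the Schur relations says that $(t_w)$ is an orthonormal basis for the inner product $\sum_\lambda f_\lambda^{-1}\operatorname{tr}(j_\lambda k_\lambda^*)$. In particular, coefficientwise,
$$\mathsf R_q^{-1}(t_w)=T_w+o(1).\tag{1.1}$$
We write $\rho_q=(\rho_{\lambda,q})_\lambda$ for the unscaled $*$-isomorphism $\mathcal H_q\to J$.

If P1–P15 hold, the elements $(-1)^{\ell(w)}t_w$ multiply as the basis of Lusztig's ring; see [Ge2, §3] and [Lu, Ch. 18]. This comparison is not needed for Theorems A–C.

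## 2. Gaudin operators

In this section we construct the vectors $b_w(v,u)$ and relate them to the Cherednik algebra.

### 2.1. Rational Cherednik algebras

The algebra $H_{t,c}$ is generated by $\mathbb C[V]\rtimes W$ and commuting elements $\xi\in V$, on which $W$ acts naturally, subject to
$$[\xi,x]=t\,x(\xi)+\sum_{\alpha\in R_+}c_\alpha\langle\alpha,\xi\rangle\,x(\alpha)\,s_\alpha,\qquad x\in V^*.$$
This differs from the convention of [BT] by a twist with the sign character. After inverting the roots, the element
$$p_\xi=\xi+\sum_{\alpha\in R_+} c_\alpha\langle\alpha,\xi\rangle\langle\alpha,\cdot\rangle^{-1}s_\alpha$$
satisfies $[p_\xi,x]=t\,x(\xi)$. It acts on the localisation of $\Delta_t(\lambda)=\mathbb C[V]\otimes\lambda$ as $t\partial_\xi+X_\xi$.

For $m\in\mathbb CW$ define
$$D_\xi(v,u)\,m=X_\xi(v)\,m+\Theta(\xi,u)\,m,\qquad D'_\xi(v,u)\,m=m\,X_\xi(u)+\Theta(v,\xi)\,m.$$
On the module induced from the character $\xi\mapsto\langle\xi,u\rangle$ of $\operatorname{Sym}V$, the element $p_\xi$ acts as $t\partial_\xi+D_\xi(\cdot,u)$.

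**Lemma 2.1.** *For fixed regular $v$ and $u$, all the operators $D_\xi(v,u)$ and $D'_\eta(v,u)$ commute.*

*Proof.* The $X_\xi(v)$ commute, by flatness of the KZ connection [BMR, §4]. Moreover,
$$[s_\alpha,\Theta(\xi,u)]\,w=\langle\alpha,\xi\rangle\langle\alpha,wu\rangle\, s_\alpha w.$$
So $[X_\xi(v),\Theta(\eta,u)]$ is symmetric in $\xi$ and $\eta$, which gives $[D_\xi,D_\eta]=0$. The same argument applies to $D'$. Finally,
$$[D_\xi,D'_\eta]\,w=\sum_{\alpha\in R_+}c_\alpha\langle\alpha,\xi\rangle\langle\alpha,w\eta\rangle\, s_\alpha w-\sum_{\beta\in R_+}c_\beta\langle\beta,\eta\rangle\langle w\beta,\xi\rangle\, ws_\beta .$$
The two sums cancel under $\alpha=\pm w\beta$. ∎

### 2.2. The eigenvectors

Fix $v,u\in C$, and choose $\xi_0$ such that the numbers $\langle\xi_0,wu\rangle$ are distinct. The real symmetric operator $D_{\xi_0}(v,ru)$ has simple spectrum for all but finitely many $r$. By Rellich's theorem [Ka, II.6], it has a real orthonormal eigenbasis which is analytic in $r\in\mathbb R$.

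Near infinity these vectors are analytic in $1/r$ and converge to signed elements of $W$. We fix their labels and signs by requiring $\mathbf e_w(r)\to w$ as $r\to+\infty$. By Lemma 2.1 and continuity, they are eigenvectors of every $D_\xi(v,ru)$. They are the only analytic unit joint eigenvectors with these limits. Set
$$b_w(v,u)=\mathbf e_w(0).$$

The element $A=X_v(v)=\sum_{\alpha\in R_+} c_\alpha s_\alpha$ is central. Let $\omega_w(r)$ be the eigenvalue on $\mathbf e_w(r)$ of
$$D_v(v,ru)=A+r\,\Theta(v,u).$$
Since $\langle Aw,w\rangle=0$, we have $\omega_w(r)/r=\langle v,wu\rangle+O(r^{-2})$ at infinity. So there is a unique function $\theta_w$ on $(0,\infty)$ with
$$\theta_w'(r)=\omega_w(r)/r,\qquad \theta_w(r)-r\langle v,wu\rangle\to0\quad(r\to\infty).$$
Define the real number $\sigma_w(v,u)$ by
$$\theta_w(r)=\omega_w(0)\log r+\sigma_w(v,u)+O(r)\qquad(r\to0).$$

**Lemma 2.2.**

(a) *We have $b_w(v,u)^*=b_{w^{-1}}(u,v)$ and $\sigma_w(v,u)=\sigma_{w^{-1}}(u,v)$.*

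(b) *If $x\ne y$ and $\omega_x=\omega_y$ identically, then $\langle\mathbf e_y',\mathbf e_x\rangle=0$ identically.*

*Proof.* (a) For $r>0$, Lemma 2.1 shows that the $\mathbf e_w(r)$ are also eigenvectors of $D'_\xi(v,ru)$. The map $*$ conjugates this operator to $D_\xi(ru,v)=r^{-1}D_\xi(u,rv)$. It also conjugates $A+r\Theta(v,u)$ to $A+r\Theta(u,v)$. Both claims now follow from uniqueness.

(b) Take $r>0$ at which $D_{\xi_0}(v,ru)$ has simple spectrum, and replace $v$ by $v+\epsilon\xi_0$. The joint eigenvectors vary smoothly with $\epsilon$, and they are eigenvectors of $A+r\Theta(v+\epsilon\xi_0,u)$. Differentiating at $\epsilon=0$ gives
$$r\,\langle\Theta(\xi_0,u)\mathbf e_y,\mathbf e_x\rangle=(\omega_y-\omega_x)\,\langle\partial_\epsilon\mathbf e_y,\mathbf e_x\rangle=0.$$
Now differentiate the eigenvalue equation of $D_{\xi_0}(v,ru)$ with respect to $r$. This expresses $\langle\Theta(\xi_0,u)\mathbf e_y,\mathbf e_x\rangle$ as $\langle\mathbf e_y',\mathbf e_x\rangle$ times a non-zero difference of eigenvalues. ∎

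### 2.3. An obstruction

For $t\ne0$, the KZ functor is exact and kills the modules which are torsion over $\mathbb C[V]$. The limit cannot retain both properties. Let $\mathcal O_0$ be the category of finitely generated $H_{0,c}$-modules on which $V$ acts locally nilpotently.

**Proposition 2.3.** *Let $W$ be of type $B_2$ with equal parameters. No exact functor on $\mathcal O_0$ which kills the $\mathbb C[V]$-torsion modules sends every $\Delta_0(\lambda)$ to a simple object.*

*Proof.* Regard $\Delta_0(V)$ as the space of polynomial maps $V\to V_{\mathbb C}$. In the usual coordinates, let
$$M_1=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad M_2=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
These linear maps afford the two linear characters $\varepsilon_1,\varepsilon_2$ other than $1$ and $\mathrm{sgn}$. Summing over the four positive roots gives
$$\xi\cdot M_i=c\sum_{\alpha\in R_+}\langle\alpha,\xi\rangle\, s_\alpha M_i\alpha=c\,(4M_i\xi-4M_i\xi)=0.$$
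We obtain a homomorphism $\Delta_0(\varepsilon_1)\oplus\Delta_0(\varepsilon_2)\to\Delta_0(V)$ with determinant $x_1^2+x_2^2$. It is injective and has torsion cokernel. A functor as in the statement would turn it into an isomorphism from a sum of two simple objects to a simple object. ∎

## 3. The Dunkl system

Throughout this section we fix $u\in C$ and $\tau>0$, and put $q=e^{-\pi\tau}$. For $t=i/\tau$, the horizontal sections of the induced module of §2.1 are the solutions of the flat system
$$\partial_\xi\psi=i\tau\,D_\xi(v,u)\,\psi.\tag{3.1}$$
Let $\mathcal S_u$ be its space of solutions on $C$. The $D_\xi$ are symmetric, so $|\psi(v)|$ is constant on $C$. This makes $\mathcal S_u$ a Hilbert space of dimension $|W|$. We will identify it with the regular representation of the Hecke algebra, together with its standard basis.

### 3.1. The Hecke action

For a simple reflection $s=s_\alpha$, consider the set of $v\in V_{\mathbb C}$ with
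$$\operatorname{Im}\langle\alpha,v\rangle\ge0,\qquad\langle\alpha,v\rangle\ne0,\qquad\operatorname{Re}\langle\beta,v\rangle>0\quad(\beta\in R_+\setminus\{\alpha\}).$$
It is simply connected and contains $C$ and $sC$. Continue $\psi\in\mathcal S_u$ to this set, and define
$$(T_s\psi)(v)=s\,\psi(sv).$$
The system is $W$-equivariant, so $T_s\psi\in\mathcal S_u$.

The same formula applies to the KZ system $\partial_\xi F=i\tau X_\xi(v)F$. There the operators $T_s$ satisfy the braid relations and $(T_s-q^{c_s})(T_s+q^{-c_s})=0$; see [BMR, §4]. They commute with right multiplication by $W$. Hence there is an algebra homomorphism $\mu_{\tau,v}:\mathcal H_q\otimes\mathbb C\to\mathbb CW$ with
$$(hF)(v)=\mu_{\tau,v}(h)\,F(v).$$

**Lemma 3.1.** *For $\psi\in\mathcal S_u$, the limit*
$$\psi^0(v)=\lim_{r\to0^+}r^{-i\tau A}\,\psi(rv)$$
*exists and solves the KZ system. The map $\psi\mapsto\psi^0$ is isometric and commutes with each $T_s$.*

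*Proof.* Put $F_r(v)=r^{-i\tau A}\psi(rv)$. The element $r^{i\tau A}$ is unitary and central, and
$$\partial_rF_r=i\tau\, r^{-i\tau A}\,\Theta(v,u)\,r^{i\tau A}\,F_r .$$
For $v\in C$ the right side is bounded. So the limit exists and has norm $|\psi|$.

As a function of $v$, the function $F_r$ satisfies the KZ system with a perturbation of size $O(r)$ in its coefficients. It therefore converges to a KZ solution along every path in the regular part of $V_{\mathbb C}$. This gives the compatibility with $T_s$. ∎

In particular, $\mathcal S_u$ is an $\mathcal H_q$-module.

### 3.2. Solutions at infinity

Put $m(v)=\min_{\alpha\in R_+}\langle\alpha,v\rangle$. Implied constants in this subsection may depend on $\tau$ and $u$.

**Lemma 3.2.** *There is a unique orthonormal basis $(\psi_w)_{w\in W}$ of $\mathcal S_u$ such that, uniformly on $C$,*
$$\psi_w(v)=e^{i\tau\langle v,wu\rangle}\,w+O(1/m(v)).$$

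*Proof.* Let $\psi$ be a unit solution, and put $\varphi=e^{-i\tau\Theta(v,u)}\psi$. Its coordinates satisfy
$$\partial_\xi\varphi_x=i\tau\sum_{\alpha\in R_+} c_\alpha\frac{\langle\alpha,\xi\rangle}{\langle\alpha,v\rangle}\,E_{\alpha,x}\,\varphi_{s_\alpha x},\qquad E_{\alpha,x}=e^{-i\tau\langle\alpha,v\rangle\langle\alpha,xu\rangle}.\tag{3.2}$$
Fix $\xi\in C$ with $m(\xi)=1$. On the ray $v+r\xi$, the term of (3.2) indexed by $\alpha$ equals
$$-\frac{c_\alpha\,\varphi_{s_\alpha x}}{\langle\alpha,xu\rangle\,\langle\alpha,v+r\xi\rangle}\;\frac{dE_{\alpha,x}}{dr}.$$
The fraction in front is $O((m(v)+r)^{-1})$. By (3.2), its derivative is $O((m(v)+r)^{-2})$. Integration by parts shows that $\varphi(v+r\xi)$ has a limit as $r\to\infty$, and that this limit differs from $\varphi(v)$ by $O(1/m(v))$.

For fixed $v,v'\in C$, equation (3.2) also gives $\varphi(v+r\xi)-\varphi(v'+r\xi)=O(1/r)$. So the limit does not depend on $v$. It defines a linear isometry $\mathcal S_u\to\mathbb CW$, and $\psi_w$ is the preimage of $w$. ∎

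**Proposition 3.3.** *If $\ell(sw)>\ell(w)$, then $T_s\psi_w=\psi_{sw}$. Hence $T_w\mapsto\psi_w$ is a unitary isomorphism of left $\mathcal H_q$-modules $\mathcal H_q\otimes\mathbb C\to\mathcal S_u$.*

*Proof.* Write $s=s_\alpha$. The hypothesis says that $a=\langle\alpha,wu\rangle$ is positive. Choose $p\in V$ orthogonal to $\alpha$ and positive on the other positive roots. For large $N$, put
$$G_N(\eta)=e^{-i\tau N\langle p,wu\rangle}\,\psi_w(Np+\eta\alpha).$$
On compact subsets of $\{\operatorname{Im}\eta\ge0,\ \eta\ne0\}$, the differential equation of $G_N$ converges as $N\to\infty$ to
$$G'=i\tau\big(\Theta(\alpha,u)+c_\alpha s/\eta\big)\,G.\tag{3.3}$$
Since $|G_N(1)|=1$, a subsequence converges to a solution $G$ of (3.3). By Lemma 3.2, we have $G(\eta)=e^{i\tau a\eta}w+O(1/\eta)$ for $\eta>0$. This determines $G$, because solutions of (3.3) have constant norm on the positive axis.

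We can write $G$ down. Put $\nu=i\tau c_\alpha$ and $x=\tau a\eta$. The recurrences for Hankel functions show that $G_1w+G_2\,sw$ solves (3.3) when
$$G_1+G_2=\sqrt x\,H^{(1)}_{\nu-1/2}(x),\qquad G_1-G_2=i\sqrt x\,H^{(1)}_{\nu+1/2}(x).$$
By Hankel's asymptotic expansion, a constant multiple of this solution equals $e^{i\tau a\eta}(w+O(1/|\eta|))$ throughout $0\le\arg\eta\le\pi$. This multiple must be $G$. Thus $G(-\eta)=e^{-i\tau a\eta}w+O(1/\eta)$ for $\eta>0$.

Now take $v=Np+\eta\alpha$ with $\eta>0$. As $N\to\infty$ along the subsequence,
$$(T_s\psi_w)(v)=e^{i\tau N\langle p,wu\rangle}\,s\,G_N(-\eta)=e^{i\tau\langle v,swu\rangle}\,sw+O(1/\eta)+o(1).$$
By Lemma 3.2, the norm of $T_s\psi_w-\psi_{sw}$ is $O(1/\eta)$. As this norm is constant, it is zero. ∎

### 3.3. An exact product formula

For $v\in C$, define
$$\Phi^{v,u}_\tau:\mathcal H_q\otimes\mathbb C\to\mathbb CW,\qquad T_w\mapsto\psi_w^0(v).$$
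By Lemma 3.1 and Proposition 3.3, this map is unitary and satisfies
$$\Phi_\tau^{v,u}(hh')=\mu_{\tau,v}(h)\,\Phi_\tau^{v,u}(h'),\qquad \Phi_\tau^{v,u}(h)=P_\tau(v,v')\,\Phi_\tau^{v',u}(h).\tag{3.4}$$
The regular representation is a faithful $*$-representation, so $\mu_{\tau,v}$ is a $*$-isomorphism. It is continuous in $\tau$ and equals the identity at $\tau=0$. Therefore $\chi_{\lambda,1}\circ\mu_{\tau,v}=\chi_{\lambda,q}$.

For large $\tau$, put
$$\kappa_{\tau,v}=\mu_{\tau,v}\circ\rho_q^{-1},\qquad\Psi^{v,u}_\tau=\Phi_\tau^{v,u}\circ\mathsf R_q^{-1},\qquad \zeta_\tau=\sum_\lambda\frac{|W|}{d_\lambda\, q^{2a_\lambda}s_\lambda(q)}\,e_\lambda .$$
Then $\Psi_\tau^{v,u}(jk)=\kappa_{\tau,v}(j)\,\Psi_\tau^{v,u}(k)$ for $j,k\in J$.

**Proposition 3.4.** *For $v,v',u,u'\in C$ and $j,k,l\in J$,*
$$\Psi_\tau^{v,u}(j)\;\Psi_\tau^{v',u}(k)^*\;\Psi_\tau^{v',u'}(l)=\zeta_\tau\,\Psi_\tau^{v,u'}(jk^*l).$$

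*Proof.* By the second identity in (3.4), we may assume that $v=v'$. Let $N=\Phi_\tau^{v,u}(1)$. Unitarity gives $\operatorname{tr}_q(h)=\operatorname{tr}_1(\mu_{\tau,v}(h)NN^*)$ for all $h$. Expanding both traces in irreducible characters, we find
$$NN^*=\sum_\lambda\frac{|W|}{d_\lambda\, s_\lambda(q)}\,e_\lambda .$$
Since $\Psi_\tau^{v,u}(1)=\sum_\lambda q^{-a_\lambda}e_\lambda N$, it follows that $\Psi_\tau^{v,u}(1)\Psi_\tau^{v,u}(1)^*=\zeta_\tau$. So the first two factors in the statement multiply to $\zeta_\tau\kappa_{\tau,v}(jk^*)$, and the claim follows. ∎

## 4. The quasi-classical limit

We now let $\tau\to\infty$. Up to oscillating factors, the formula of Proposition 3.4 will become a formula for the vectors $b_w$.

### 4.1. An adiabatic lemma

The following is a form of the adiabatic theorem of Born and Fock [BF] which allows eigenvalues to cross.

**Lemma 4.1.** *Let $(\mathbf e_j)$ be a real analytic orthonormal frame of $\mathbb R^n$ on an open interval, with each $\mathbf e_j'$ integrable. Let $\theta_j$ be real analytic functions. Assume that $\langle\mathbf e_k',\mathbf e_j\rangle=0$ identically whenever $\theta_j'=\theta_k'$ identically. Let $M(r)$ be the operator with $M\mathbf e_j=\theta_j'\mathbf e_j$, and write a unit solution of $\psi'=i\tau M\psi$ as*
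$$\psi=\sum_j y_j\,e^{i\tau\theta_j}\mathbf e_j .$$
*Then $\sup_{r,r'}|y(r)-y(r')|\to0$ as $\tau\to\infty$, uniformly in the solution.*

*Proof.* We have $y'=-B_\tau y$, where
$$(B_\tau)_{jk}=\langle\mathbf e_k',\mathbf e_j\rangle\, e^{i\tau(\theta_k-\theta_j)}.$$
Let $K_\tau$ be the primitive of $B_\tau$ which vanishes at a fixed point. In each non-zero entry of $B_\tau$, the derivative of the phase has isolated zeros. Discard neighbourhoods of the two ends of the interval, and of the finitely many remaining zeros, so that the discarded part of $\int|\langle\mathbf e_k',\mathbf e_j\rangle|$ is as small as we wish. On the rest, integration by parts gives $O(1/\tau)$. Hence $\sup|K_\tau|\to0$.

Now integrate $y'=-K_\tau'y$ by parts. Since $|y|=1$,
$$|y(r)-y(r')|\le\sup|K_\tau|\cdot\Big(2+\int|B_\tau|\Big).$$
The integral is bounded independently of $\tau$. ∎

Define an isometry $\beta_{v,u}:J\to\mathbb RW$ and a symmetric operator $\Sigma_{v,u}$ on $J$ by
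$$\beta_{v,u}(t_w)=b_w(v,u),\qquad \Sigma_{v,u}(t_w)=\sigma_w(v,u)\,t_w .$$
We extend both complex linearly. Lemma 2.2(a) says that
$$\beta_{v,u}(j)^*=\beta_{u,v}(j^*),\qquad\Sigma_{v,u}(j)^*=\Sigma_{u,v}(j^*).\tag{4.1}$$

**Proposition 4.2.** *For fixed $v,u\in C$, we have $\Psi_\tau^{v,u}=\beta_{v,u}\circ e^{i\tau\Sigma_{v,u}}+o(1)$.*

*Proof.* The function $r\mapsto\psi_w(rv)$ solves
$$\psi'=i\tau\big(A/r+\Theta(v,u)\big)\psi .$$
We apply Lemma 4.1 on $(0,\infty)$, with the frame and phases of §2.2. The derivatives $\mathbf e_x'$ are bounded near $0$ and are $O(r^{-2})$ at infinity. The remaining hypothesis is Lemma 2.2(b).

By Lemma 3.2 and the normalisation of $\theta_x$, the coefficients satisfy $y_x(\infty)=\delta_{x,w}$. Hence $y_x(0)=\delta_{x,w}+o(1)$. Since $A\,b_x(v,u)=\omega_x(0)\,b_x(v,u)$, we get
$$\psi_w^0(v)=\sum_xy_x(0)\,e^{i\tau\sigma_x(v,u)}\,b_x(v,u)=e^{i\tau\sigma_w(v,u)}\,b_w(v,u)+o(1).$$
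Now use (1.1) and the unitarity of $\Phi_\tau^{v,u}$. ∎

### 4.2. Proof of Theorem A

Given finitely many real numbers $\sigma$, Dirichlet's theorem provides a sequence $\tau_n\to\infty$ such that every $e^{i\tau_n\sigma}$ tends to $1$. We call such a sequence *recurrent*.

Let $\zeta=\lim\zeta_\tau=\sum_\lambda\frac{|W|}{d_\lambda f_\lambda}e_\lambda$. Take the limit of Proposition 3.4 along a sequence which is recurrent for all the phases involved. By Proposition 4.2,
$$\beta_{v,u}(j)\;\beta_{v',u}(k)^*\;\beta_{v',u'}(l)=\zeta\,\beta_{v,u'}(jk^*l).\tag{4.2}$$
We specialise this identity in three ways. Put $n_{v,u}=\beta_{v,u}(1)$ and $z_v=n_{v,v}$.

First take $v'=v$ and $j=k=1$. Since $\beta_{v,u'}$ is surjective, we get $n_{v,u}n_{v,u}^*=\zeta$. By (4.1) the element $z_v$ is self-adjoint, so $z_v^2=\zeta$.

Next put $\kappa_v(j)=\beta_{v,v}(j)z_v^{-1}$, and take $v'=u=v$ and $k=1$. This gives
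$$\kappa_v(j)\,\beta_{v,u'}(l)=\beta_{v,u'}(jl).$$
So $\kappa_v$ is an algebra isomorphism. It preserves $*$ because $\beta_{v,u'}$ is an isometry. Applying $*$ to $\beta_{v,v}(j)=\kappa_v(j)z_v$ gives $\beta_{v,v}(j^*)=z_v\kappa_v(j^*)$. Hence $z_v$ is central.

Finally take $v'=u$ and $k=1$. As $z_u$ is central with square $\zeta$, we obtain
$$\beta_{v,u}(j)\,\beta_{u,u'}(l)=z_u\,\beta_{v,u'}(jl).\tag{4.3}$$
For $u'=v$ and $j=l=1$ this reads $\zeta=z_uz_v$. So $z_u=z_v$ for all $u,v\in C$. Call this element $z$. Then (4.3) is the product formula of Theorem A.

Along a recurrent sequence, $\kappa_{\tau,v}(j)=\Psi_\tau^{v,v}(j)\Psi_\tau^{v,v}(1)^{-1}$ converges to $\kappa_v(j)$. Each $\kappa_{\tau,v}$ sends the identity of the $\lambda$-th block of $J$ to $e_\lambda$, so $\kappa_v$ does too. ∎

### 4.3. The phases

To obtain convergence along all $\tau$, we separate each phase $\sigma_w(v,u)$ into a left part and a right part.

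**Lemma 4.3.** *The elements $h_v=\frac12\Sigma_{v,v}(1)\in J$ are self-adjoint, and $\Sigma_{v,u}(j)=h_vj+jh_u$.*

*Proof.* Self-adjointness follows from (4.1). Combining Propositions 3.4 and 4.2 with (4.2), we see that for $j,l\in J$ the expression
$$e^{i\tau\Sigma_{v,u}}(j)\,\big(e^{i\tau\Sigma_{u,u}}(1)\big)^*\,e^{i\tau\Sigma_{u,u'}}(l)-e^{i\tau\Sigma_{v,u'}}(jl)$$
tends to zero. It is a trigonometric polynomial in $\tau$, so by recurrence it vanishes identically.

Put $\delta_{v,u}(j)=\Sigma_{v,u}(j)-h_vj-jh_u$. Differentiating the expression above at $\tau=0$ gives
$$\delta_{v,u'}(jl)=\delta_{v,u}(j)\,l+j\,\delta_{u,u'}(l).\tag{4.4}$$
Thus $\delta_{v,v}$ is a derivation of the split semisimple algebra $J$, and it commutes with $*$. It is therefore the commutator with a skew element, and hence is a skew-symmetric operator. By its definition it is also symmetric. So $\delta_{v,v}=0$.

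Now (4.4) gives $\delta_{v,u}(j)=j\,\delta_{v,u}(1)=\delta_{v,u}(1)\,j$. So $\delta_{v,u}(1)$ is central, and therefore self-adjoint. By (4.1) it equals $\delta_{u,v}(1)$. But (4.4) also gives $\delta_{v,u}(1)+\delta_{u,v}(1)=0$. Hence $\delta_{v,u}=0$. ∎

### 4.4. Proof of Theorem B

Put $g_v=\kappa_v(h_v)$ and $P(v,u)=z^{-1}n_{v,u}$. By (4.3), we have $\beta_{v,u}(kjl)=\kappa_v(k)\,\beta_{v,u}(j)\,\kappa_u(l)$. Lemma 4.3 therefore says that
$$g_v\,b_w(v,u)+b_w(v,u)\,g_u=\sigma_w(v,u)\,b_w(v,u).$$
For $u=v$, this characterises $g_v$ in terms of the Gaudin operators alone. Proposition 4.2 becomes
$$\Psi_\tau^{v,u}(j)=e^{i\tau g_v}\,\beta_{v,u}(j)\,e^{i\tau g_u}+o(1).\tag{4.5}$$

(a) Substituting (4.5) into $\kappa_{\tau,v}(j)=\Psi_\tau^{v,v}(j)\Psi_\tau^{v,v}(1)^{-1}$ gives
$$e^{-i\tau g_v}\,\kappa_{\tau,v}(j)\,e^{i\tau g_v}\longrightarrow\kappa_v(j).$$
In the representation $\lambda$ we have $q^{a_\lambda}\mu_{\tau,v}(T_w)=\kappa_{\tau,v}(\mathsf R_qT_w)$. Since $\mathsf R_qT_w\to t_w$, the claim follows.

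(b) By (3.4), we have $P_\tau(v,u)=\Psi_\tau^{v,u}(1)\Psi_\tau^{u,u}(1)^{-1}$. So (4.5) gives the convergence to $P(v,u)$. This element is orthogonal because $n_{v,u}n_{v,u}^*=z^2$. Its action on the vectors $b_w$ is (4.3) with $j=1$.

(c) Let $v(r)=u+r(v-u)$ for $r$ in a neighbourhood of $[0,1]$. Choose an analytic orthonormal eigenframe $(\mathbf e_j(r))$ for left multiplication by $X_{v-u}(v(r))$. Write the eigenvalues as $\theta_j'$, with $\theta_j(0)=0$. Within each group of identically equal eigenvalues, we may rotate the frame by solving a linear differential equation, so that $\langle\mathbf e_k',\mathbf e_j\rangle=0$ there. The *adiabatic transport* is then the map $\mathbf e_j(0)\mapsto\mathbf e_j(r)$. Lemma 4.1 gives
$$P_\tau(v(r),u)\,\mathbf e_j(0)=e^{i\tau\theta_j(r)}\,\mathbf e_j(r)+o(1).$$
Fix $r$, and pass to a sequence which is recurrent for the $\theta_j(r)$ and for the eigenvalues of $g_{v(r)}$ and $g_u$. By (b), we get $P(v(r),u)\,\mathbf e_j(0)=\mathbf e_j(r)$. ∎

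**Corollary 4.4.** *The map $v\mapsto b_w(v,u)$ is real analytic along every segment in $C$.*

*Proof.* Combine part (b) with the last formula. ∎

## 5. Monodromy and examples

It remains to continue the eigenvectors to complex values of $v$. We then record some consequences and check Theorem A in small rank.

### 5.1. Proof of Theorem C

Let $v\in V_{\mathbb C}$ be regular and let $r\in\mathbb C$. On a dense Zariski open set of pairs $(v,r)$, the operators $D_\xi(v,ru)$ have simple joint spectrum. Let $\Pi_1,\dots,\Pi_{|W|}$ be the spectral projectors there. Consider the polynomial
$$Q(v,r;\phi)=\prod_i\big(1+\phi(\Pi_i)\big),\qquad\phi\in\operatorname{End}(\mathbb CW)^* .$$
Its coefficients are rational functions of $(v,r)$. They are bounded at real points, where the $\Pi_i$ are orthogonal projectors. So they have no pole along the divisor $r=0$.

Let $U$ be the set of regular $v$ such that all these coefficients are regular at $(v,0)$. It is dense and Zariski open. It is $W$-stable, because left multiplication by $w$ conjugates the family of operators at $v$ to the family at $wv$.

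As we approach $(v,0)$ with $v\in U$, the coefficients of $Q$ converge. Hence so does the unordered tuple of the $\Pi_i$. The limits are symmetric idempotents of rank one whose pairwise products vanish. In particular they are distinct, so they form an unramified algebraic covering of $U$. Each is of the form $bb^{\mathsf T}$ with $b^{\mathsf T}b=1$, and $b$ is unique up to sign.

These vectors $b$ form a covering of $U$ of degree $2|W|$, on which $W$ acts by $(v,b)\mapsto(wv,wb)$. Over $v\in U\cap C$ the fibre is $\{\pm b_w(v,u)\}$. By Corollary 4.4, the functions $b_w(\cdot,u)$ agree near $v$ with local holomorphic sections. So $\pi_1(U/W,v)$ acts on them by signed permutations.

By Theorem A, these sections satisfy
$$b_x(\cdot,u)\,\kappa_u(t_y)=\sum_w\gamma_{x,y}^w\,b_w(\cdot,u).$$
These relations have constant coefficients. They are therefore preserved by analytic continuation and by left multiplication by $W$. Thus each monodromy transformation, transferred to the basis $(t_w)$, is an automorphism of $J$ as a right module over itself. It is therefore left multiplication by a unit. ∎

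### 5.2. Leading coefficients and cells

Write $z_\lambda$ for the scalar by which $z$ acts on $\lambda$.

**Corollary 5.1.** *For every $v\in C$,*
$$\chi_{\lambda,1}\big(b_w(v,v)\big)=z_\lambda\,\lim_{q\to0}\,q^{a_\lambda}\chi_{\lambda,q}(T_w).$$
*In particular, the left side does not depend on $v$. If P1–P15 hold and $d$ is a distinguished involution, then $b_d(v,v)$ acts on $\lambda$ either by zero or with operator norm $\sqrt{|W|/(d_\lambda f_\lambda)}$.*

*Proof.* The first claim follows by taking traces in $b_w(v,v)=z\,\kappa_v(t_w)$. For the second, $t_d$ is self-adjoint and satisfies $t_d^2=\pm t_d$ by [Lu, Ch. 18]. ∎

**Remark 5.2.** Let $E\subset\mathbb RW$ be a joint eigenspace of the $X_\xi(v)$. It is a right ideal, and it is spanned by a subset of the $b_w(v,u)$. By (4.3), the corresponding $t_w$ span a right ideal of $J$. Under P1–P15 the indexing set is therefore a union of Kazhdan–Lusztig right cells [Lu, 18.4]. This explains why cells appear in the spectrum of the Gaudin operators. The argument does not show that the union is a single cell.

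### 5.3. Types $A_1$ and $B_2$

In type $A_1$ with $c>0$, we have $b_1=(1+s)/\sqrt2$ and $b_s=(s-1)/\sqrt2$. Thus $b_1^2=\sqrt2\,b_1$, $b_s^2=-\sqrt2\,b_s$ and $b_1b_s=0$. Here $z=\sqrt2$.

In type $B_2$ with equal positive parameters, take $u=v$ and use the notation of Proposition 2.3. The vector $M_iv\in V$ is an eigenvector of $X_\xi(v)$ with eigenvalue $\varepsilon_i(X_\xi(v))$. Let $E_i\in\mathbb RW$ act on $V$ as the orthogonal projector onto this vector, and by zero on the other simple modules. Then $e_{\varepsilon_i}$ and $E_i$ span a joint eigenspace for left and right multiplication by the $X_\xi(v)$. The eigenvalues at $r=0$ do not single out a basis of this plane.

An orthonormal basis of the plane is $\sqrt8\,e_{\varepsilon_i},\ 2E_i$. In this basis the compression of $\Theta(v,v)$ has zero diagonal and a non-zero off-diagonal entry. By first-order perturbation theory, the two vectors $b_w$ in the plane are, up to sign,
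$$2e_{\varepsilon_i}\pm\sqrt2\,E_i .$$
The three characters $\varepsilon_1,\varepsilon_2,V$ have $f_\lambda=2$, so $|z_{\varepsilon_i}|=2$ and $|z_V|=\sqrt2$. Dividing by $z$ gives $e_{\varepsilon_i}\pm E_i$ up to sign. These two elements form a group of order two. This is the group $\mathbb Z/2$ in the asymptotic ring of the cuspidal family of $B_2$, now obtained from the Cherednik algebra at $t=0$.
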